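# Which finite torsors extend over a discrete valuation ring?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be smooth and projective over a complete discrete valuation ring of residue characteristic $p$. We study which Galois covers of the generic fibre extend to torsors under finite flat group schemes. We give a complete answer in equal characteristic, and in mixed characteristic when $e<p-1$. In the latter case a solvable torsor extends if and only if its group does. For arbitrary $e$ we show that, under a torsion-freeness hypothesis, a $p$-adic Lie tower extends if and only if its Lie algebra is crystalline with Hodge–Tate weights in $\{0,1\}$. We also show that the finite groups whose covers always extend in mixed characteristic are those with a normal abelian Sylow $p$-subgroup.

## 1. Introduction

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$, and algebraically closed residue field $k$ of characteristic $p>0$. Let $X$ be a smooth projective $R$-scheme with geometrically connected fibres, and let $x\in X(R)$. Put
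$$\Pi=\pi_1(X_{\bar K},x),\qquad I=\ker\big(\Pi\to\pi_1(X_k,x)\big).$$
The point $x$ gives an action of $\mathrm{Gal}_K$ on $\Pi$. For a quotient $\Gamma$ of $\Pi$, let $I_\Gamma$ be the image of $I$. We say that $\Gamma$ is *defined over $K$* if its kernel is Galois-stable.

A finite quotient $G$ of $\Pi$ is the same as a pointed connected $G$-torsor $Y$ over $X_{\bar K}$. If $G$ is defined over $K$, then it is a finite étale $K$-group scheme and $Y$ is a pointed torsor over $X_K$. A *model* of a finite group scheme is a finite flat group scheme with that generic fibre.

We say that $G$ **extends** if, after a finite extension of $R$ and a proper modification of $X$ along its special fibre, $Y$ is the generic fibre of a torsor under a model of $G$. An infinite quotient extends if all its finite quotients do. The extension problem asks which quotients extend. In characteristic $0$ it amounts to computing the generic fibre of Gasbarri's fundamental group scheme [Ga, A3].

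### Previous results

Covers of order prime to $p$ extend, by Grothendieck [SGA1, X]. Commutative torsors were treated by Raynaud [R3], Tossici [To] and Antei [A2], and on degenerating curves by Mehidi and Poiret [Me, MP]. Antei [A1, Theorem 1.1] asserts that on curves all $p$-group covers and all metabelian covers extend.

For general groups, Antei and Emsalem [AE] obtain quasi-finite torsors after Néron blow-ups, which destroy properness. Hai and dos Santos [HS] give a Tannakian theory of finite torsors on $X$ and show that quasi-finite torsors on $X$ reduce to finite ones. Antei and Calvo-Monge [AC] give a Tannakian extension criterion and apply it in the prime-to-$p$ case. I know of no earlier determination of the non-commutative covers that extend.

### New results

**Theorem A.** *If $\operatorname{char}K=p$, a finite quotient $G$ extends if and only if $I_G$ is a $p$-group.*

In Theorems B–D, $K$ has characteristic $0$ and absolute ramification index $e$.

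**Theorem B.** *Suppose $e<p-1$, and let $G$ be a finite quotient defined over $K$.*

1. *$G$ extends if and only if $I_G$ is a $p$-group that has a model over $R$.*
2. *If $G$ is solvable, then $G$ extends if and only if it has a model over $R$.*

A quotient extends if and only if the compositum of its Galois conjugates does (§2). So Theorem B decides every cover when $e<p-1$.

Call a $p$-adic representation of $\mathrm{Gal}_K$ *Barsotti–Tate* if it is the rational Tate module of a $p$-divisible group over $R$. By Fontaine, Breuil and Kisin [Ki], this means crystalline with Hodge–Tate weights in $\{0,1\}$, where $\mathbb Q_p(1)$ has weight $1$.

**Theorem C.** *Let $e$ be arbitrary, and let $\Gamma$ be a $p$-adic Lie quotient of $\Pi$ defined over $K$. If $\Gamma$ extends, then $\operatorname{Lie}\Gamma$ is Barsotti–Tate. The converse holds if $\Gamma$ is torsion-free nilpotent, or is isomorphic to a closed subgroup of $1+2pM_n(\mathbb Z_p)$.*

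**Theorem D.** *Let $e$ be arbitrary. For a finite quotient $G$, let $X'\to X$ be the étale cover with group $G/I_G$.*

1. *If $I_G$ is abelian, then $G$ extends. If $G$ extends, then $I_G$ is a $p$-group whose nilpotency class is bounded in terms of $X'$ alone.*
2. *If Frobenius is bijective on $H^1(X'_k,\mathcal O)$, then $G$ extends if and only if $I_G$ is abelian.*
3. *For an abstract finite group $G$, all $G$-covers of all smooth projective $R$-curves extend if and only if $G$ has a normal abelian Sylow $p$-subgroup.*

**Corollary E.** *Let $X$ be a curve of genus at least $2$. If $\operatorname{char}K=0$, some cover whose group is a $p$-group of class $2$ does not extend. If $\operatorname{char}K=p$, all covers extend if and only if $I=1$.*

Thus both cases of [A1, Theorem 1.1] are false. One faulty step is [A1, Corollary 3.14], which writes the normalization of a finite flat cover as its pullback to another projective model. This would force the cover to be normal already above the generic point of $X_k$.

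We do not treat non-étale group schemes in characteristic $p$. For $e\ge p-1$, finite covers outside the scope of Theorems C and D are decided only by the criterion of Proposition 2.1.

## 2. A criterion, and equal characteristic

We often use the following fact.

**(FF)** If $A\to A'$ is a faithfully flat map of flat $R$-algebras, then $A'\cap A[1/\pi]=A$.

A model of a group induces models of its subgroups, by schematic closure, and of its quotients.

Let $G$ be defined over $K$, with torsor $Y$. Let $\mathfrak o$ be the local ring of $X$ at the generic point $\xi$ of $X_k$, and let $F$ be its fraction field. Let $B$ be the integral closure of $\mathfrak o$ in $L=K(Y)$. The projection $Y\times_XY=Y\times G\to G$ embeds the ring of functions $\mathcal O(G)$ in $L\otimes_FL$. Put
$$A_G=\mathcal O(G)\cap(B\otimes_{\mathfrak o}B).$$
This ring spans $\mathcal O(G)$ and is stable under the antipode. Its elements are algebraic over $K$ and integral over $\mathfrak o$, hence integral over $R$. So $A_G$ is a lattice. Let $\Delta_G$ be the dual lattice in the group algebra $\mathcal O(G)^*$.

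For a representation $V$ of $G$, let $E_V$ be the fibre over $F$ of the associated vector bundle, so that $E_V\otimes_FL=V\otimes_KL$. We say that an $R$-lattice $\Lambda\subset V$ *descends* if its matrix coefficients lie in $A_G$, that is, if $\Delta_G\Lambda\subset\Lambda$. By flat descent, this is equivalent to
$$\Lambda\otimes_RB=M\otimes_{\mathfrak o}B\quad\text{for some $\mathfrak o$-lattice }M\subset E_V.$$

Call $K$ *large* for $G$ if $G$ is constant, the normalization of $X$ in $Y$ has reduced special fibre, and, in characteristic $0$, $K$ contains the $|G|$-th roots of unity. Some finite extension of $K$ is large, by the reduced fibre theorem [St, Tag 09IL]. Over a large field, the normalization and $A_G$ commute with further extension of $K$.

**Proposition 2.1.** *Let $G$ be defined over $K$.*

1. *For a model $\mathcal G$ of $G$, the torsor $Y$ extends to a $\mathcal G$-torsor over $X$ if and only if it does so over $\mathfrak o$, if and only if $\mathcal O(\mathcal G)\subset A_G$.*
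2. *The following are equivalent:*
   - *(a) $G$ extends;*
   - *(b) $Y$ extends to a torsor over $X$ itself, under a model over $R$;*
   - *(c) the ring generated by $\Delta_G$ is a finite $R$-module;*
   - *(d) some faithful representation has a descending lattice.*

*Proof.* (1) A torsor over $\mathfrak o$ spreads out and glues with $Y$ to a torsor outside a closed set of codimension at least $2$. It then extends to the regular scheme $X$, by purity for torsors under finite flat group schemes [MB, Ma].

If $\mathcal P$ is an extension over $\mathfrak o$, then $\operatorname{Spec}B$ maps to $\mathcal P$. The composite $\operatorname{Spec}(B\otimes B)\to\mathcal P\times\mathcal P\to\mathcal G$ gives $\mathcal O(\mathcal G)\subset A_G$. Conversely, this inclusion gives a cocycle $\operatorname{Spec}(B\otimes B)\to\mathcal G$, hence a torsor by flat descent.

(2) Condition (b) implies (a) trivially. It implies (c) because $\Delta_G\subset\mathcal O(\mathcal G)^*$. The ring in (c) is a descending lattice in the regular representation, which gives (d). Given (d), the closure of $G$ in $GL(\Lambda)$ has its ring of functions inside $A_G$. It is therefore finite, and (1) gives (b).

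It remains to prove that (a) implies (d). The argument uses vector bundles, in the spirit of [HS]. By (1) the modification is unnecessary, so $Y$ extends to a torsor over $X_{R'}$ for some finite extension $R'$. Let $V$ be the regular representation of $G$. A lattice in $V_{K'}$ stable under the model gives a bundle $\mathcal E'$ on $X_{R'}$. Let $\mathcal E$ be its direct image on $X$. Its generic fibre is associated with the faithful $K$-representation $V'$ underlying $V_{K'}$.

The bundle $\mathcal E_k$ is an iterated extension of copies of $\mathcal E'_k$, which becomes trivial on a finite cover. So its pullback to any smooth projective curve is semistable of degree $0$. Hence, on any reduced connected projective scheme over $X_k$, a section of it that vanishes at one point is zero.

Take $K''$ large, and let $\mathcal Y$ be the normalization of $X_{R''}$ in $Y$. Its special fibre is reduced and connected. The module $\Lambda''=H^0(\mathcal Y,\mathcal E)$ is a lattice in $V'\otimes_KK''$, and $\Lambda''\otimes k$ injects into every closed fibre of $\mathcal E$. Comparing ranks gives $\Lambda''\otimes\mathcal O_{\mathcal Y}=\mathcal E|_{\mathcal Y}$.

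Restricting to the base point of $Y$ shows that $\Lambda''=\Lambda\otimes_RR''$, where $\Lambda=x^*\mathcal E\subset V'$. The lattices $\Lambda\otimes B$ and $\mathcal E_\xi\otimes B$ therefore agree after a faithfully flat extension of $B$. So they are equal, and $\Lambda$ descends. ∎

In particular, base extension and blowing up never help. Extendable covers are stable under quotients and Galois conjugation. By (d) they are also stable under composita.

**Lemma 2.2.** *If $G$ extends, then $I_G$ is a $p$-group. In general, let $N\supset I_G$ be normal in $G$, and let $X'\to X$ be the étale cover with group $G/N$. Then $Y$ extends as a $G$-cover of $X$ if and only if it extends as an $N$-cover of $X'$.*

*Proof.* If $\mathcal P$ is an extension under $\mathcal G$, then $\mathcal P/\mathcal G^0$ is étale over $X$. So $I_G$ lies in the $p$-group $\mathcal G^0(\bar K)$.

For the second assertion, take $G$ constant. Then $A_G$ consists of the functions $G\to K$ of the form $g\mapsto\sum a_i\,g(b_i)$ with $a_i,b_i\in B$. It is stable under left and right translation. It contains the indicator function of $N$, because $X'\to X$ is étale.

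Let $A'_N$ and $\Delta'_N$ be the lattices of the cover of $X'$. Then $A'_N$ is the restriction of $A_G$ to $N$, and
$$\Delta_G=\bigoplus_{g\in G/N}\Delta'_N\,g .$$
Since $G$ normalizes $\Delta'_N$, we get $\Delta_G^m=\bigoplus_g(\Delta'_N)^mg$. Now apply criterion (c). ∎

**Proof of Theorem A.** By Lemma 2.2 it suffices to show that a constant $p$-group $G$ extends. The lattice $\Delta_G$ contains $1$, and its augmentation lies in $R$. So $\Delta_G=R\oplus\Delta^+$, with $\Delta^+$ inside the augmentation ideal of $K[G]$. That ideal is nilpotent in characteristic $p$, so (c) holds. ∎

**In the rest of §2 and in §§3–6, $\operatorname{char}K=0$.** The next lemma drives both of our inductions.

**Lemma 2.3.** *Let $K$ be large, and let $\Lambda$ be a $G$-stable lattice in a representation $V$. If $\operatorname{End}\Lambda$ descends, then so does $\Lambda$.*

*Proof.* We have $\operatorname{End}(\Lambda)\otimes B=\mathcal A\otimes B$ for an $\mathfrak o$-order $\mathcal A\subset\operatorname{End}_FE_V$. Choose an $\mathcal A$-stable lattice $M\subset E_V$. Then $M\otimes B$ is stable under $\operatorname{End}_B(\Lambda\otimes B)$. So it equals $\Lambda\otimes\mathfrak a$ for a fractional ideal $\mathfrak a$ of $B$, and $\mathfrak a$ is $G$-stable.

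The group $G$ permutes the maximal ideals of $B$ transitively, and $\pi$ has valuation $1$ at each of them. Hence $\mathfrak a=\pi^mB$, and $\Lambda\otimes B=\pi^{-m}M\otimes B$. ∎

**Corollary 2.4.** *Let $\mathcal G$ be a model of $G$, and let $Z\subset G$ be central. If $Y/Z$ extends to a torsor under the induced model of $G/Z$, then $G$ extends, possibly under another model. In particular, abelian covers extend.*

*Proof.* Take $K$ large, and choose a $\mathcal G$-stable lattice $\Lambda$ in each irreducible representation. Since $Z$ acts by scalars, the coefficients of $\operatorname{End}\Lambda$ lie in
$$\mathcal O(\mathcal G)\cap\mathcal O(G/Z)\subset A_{G/Z}\subset A_G.$$
By Lemma 2.3 each $\Lambda$ descends, and criterion (d) applies to their sum. For abelian $G$, take $Z=G$ and the constant model. ∎

## 3. Proof of Theorem B

For $e<p-1$, a commutative $K$-group scheme of $p$-power order has at most one model [R2, 3.3.3]. The same holds without commutativity. Indeed, two models are dominated by the closure of the diagonal in their product. A map of models is an isomorphism on the closures of the centre, by Raynaud's theorem, and on the quotients, by induction. So it is an isomorphism.

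(1) Necessity follows from Proposition 2.1 and Lemma 2.2. For sufficiency, Lemma 2.2 lets us assume that $G$ is a nontrivial $p$-group with a model $\mathcal G$ over $R$. Let $Z$ be its centre.

By induction on the order, $G/Z$ extends. By Proposition 2.1 it does so under a model over $R$. By uniqueness, this is the model induced by $\mathcal G$. Corollary 2.4 shows that $G$ extends.

(2) Necessity is Proposition 2.1. Conversely, let $\mathcal G$ be a model over $R$, and let $Q$ be the constant solvable group $\mathcal G/\mathcal G^0$.

Suppose $I_Q\ne1$. Then $I_Q$ has a quotient $C$ of prime order. View $C$ as the group of a cover of the étale $Q/I_Q$-cover of $X$. It is constant and satisfies $I_C=C$. It extends because it is abelian, so $|C|=p$. Its only model over $R$ is the constant one, which forces $I_C=1$. This is a contradiction.

Hence $I_G\subset\mathcal G^0(\bar K)$, and (1) applies. ∎

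## 4. Proof of Theorem D

**Lemma 4.1.** *Suppose $\zeta_p\in K$. Let $\mathcal G$ be a model of a constant $p$-group $G$ of class $c\ge1$, and let $\mathcal F$ be the induced model of its Frattini quotient.*

1. *If $\lambda\in R$ divides $f(g)-f(1)$ for all $f\in\mathcal O(\mathcal F)$ and all $g$, then $\lambda^c$ divides $\zeta_p-1$.*
2. *If every quotient of $\mathcal G$ of order $p$ is $\mu_p$, then $G$ is abelian.*

*Proof.* (1) Choose a character $\chi$ of order $p$ of the last nontrivial term of the lower central series. It extends to the closure of that term, since a $K$-point of the Cartier dual is an $R$-point. So
$$u=\chi([g_1,\dots,g_c])$$
is a function on $\mathcal G^c$. It is multilinear with values in $\mu_p$, so by (FF) it is a function on $\mathcal F^c$. It equals $1$ whenever some $g_i=1$. Hence $u-1\in J^{\otimes c}$, where $J$ is the augmentation ideal of $\mathcal O(\mathcal F)$. Thus $\lambda^c$ divides every value of $u-1$, and $u$ is not identically $1$.

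(2) The Cartier dual of $\mathcal F$ has constant generic fibre and no connected flat subgroup of order $p$. So it is étale, and $\mathcal F\cong\mu_p^r$. Apply (1) with $\lambda=\zeta_p-1$. ∎

**Proof of D(1).** The first assertion follows from Lemma 2.2 and Corollary 2.4. For the second, replace $X$ by $X'$, so that $G=I_G$ is a $p$-group.

The Frattini quotient $\bar G$ is one of the finitely many elementary abelian $p$-quotients of $\Pi$. Take $K$ large for all of them. Since $I_{\bar G}=\bar G$, purity of the branch locus shows that the inertia group at $\xi$ is all of $\bar G$. So $f(g)\equiv f(1)\pmod\pi$ for all $f\in A_{\bar G}$, and this persists over any extension of $K$. Lemma 4.1 gives $c\le v_K(\zeta_p-1)$. ∎

**Proof of D(2).** We may assume that $X=X'$ and that the $p$-group $G=I_G$ extends under $\mathcal G$ over a large field. Let $\mathcal C$ be a quotient of $\mathcal G$ of order $p$.

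Pointed $\mathcal C$-torsors correspond to homomorphisms $\mathcal C^D\to\operatorname{Pic}_{X/R}$, where $D$ denotes Cartier duality [R1, 6.2.1]. The schematic image $\mathcal M$ of our homomorphism is finite flat of order $p$, and the cover extends under $\mathcal M^D$.

We have $\mathcal M_k\not\cong\mu_p$, since otherwise the cover would be étale over $X$. We have $\mathcal M_k\not\cong\alpha_p$, since
$$\operatorname{Hom}(\alpha_p,\operatorname{Pic}_{X_k})=H^1(X_k,\alpha_p)=\ker\big(\mathrm{Frob}\mid H^1(X_k,\mathcal O)\big)=0.$$
So $\mathcal M$ is étale, and the finite birational map $\mathcal C^D\to\mathcal M$ is an isomorphism. Thus $\mathcal C\cong\mu_p$, and $G$ is abelian by Lemma 4.1. ∎

**Proof of D(3).** A normal Sylow $p$-subgroup contains $I_G$, by Grothendieck's theorem. If it is abelian, D(1) applies. For the converse we construct a test cover for any $G$.

Choose $r=2|G|$ disjoint sections $b_i$ of $\mathbb P^1_R$, cut out by a form $f(t_0,t_1)$. By Riemann's existence theorem there is a connected $G$-cover $Y_0\to\mathbb P^1_{\bar K}$, unbranched outside the $b_i$, whose branch cycles are $g,g^{-1}$ for all $g\in G$. Let $n>r$ be a multiple of $|G|$. Let $X$ be the plane curve
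$$z^n+f(t_0,t_1)\,h(t_0,t_1,z)=0,$$
where $h$ has degree $n-r$ and general reduction.

The special fibre is smooth where $f\neq0$, by Bertini's theorem. It is smooth where $f=z=0$, because $h\,df\ne0$ there. The projection $X\to\mathbb P^1_R$ is finite and totally ramified over each $b_i$. It is étale at $\xi$, because the $z$-derivative of the equation is nonzero modulo $\pi$.

Let $Y$ be the normalized pullback of $Y_0$. It is étale over $X_{\bar K}$ by Abhyankar's lemma. It is connected, because $X$ is totally ramified at a point where $Y_0$ is unramified.

Suppose that $Y$ extends under $\mathcal G$, with $K$ sufficiently large. Put $N=\mathcal G^0(K)$, and let $W$ be the normalization of $\mathbb P^1_R$ in $Y_0/N$. It is étale over the generic point of $\mathbb P^1_k$, hence by purity away from the $b_i$. By [SGA1, XIII, 5.3], near each $b_i$ it is locally obtained by extracting an $m$-th root of a local equation of $b_i$, with $p\nmid m$. So every element of $G/N$ has order prime to $p$, and $N$ is a normal Sylow subgroup. Moreover $W$ is smooth, and the points above the $b_i$ form disjoint sections.

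Consider a quotient of $N$ of order $p$. The corresponding cover of $W_K$ is $v^p=u$, where we may take $u$ to be a unit at the generic point of $W_k$. It is branched, because every element of $N$ fixes a point of $Y_0$. Its branch points have distinct reductions. So the divisor of $\bar u$ is not divisible by $p$, and $\bar u$ is not a $p$-th power in any separable extension of $k(W_k)$.

Let $\mathfrak o'$ be the local ring above $\xi$ of the étale $G/N$-cover of $X$. Then $\mathfrak o'[v]$ is normal and is a $\mu_p$-torsor. So the ring $A$ of this cover is $\mathcal O(\mu_p)$. The ring of any model contains the characters, so by Proposition 2.1 the corresponding quotient of $\mathcal G^0$ is $\mu_p$. By Lemma 4.1, $N$ is abelian. ∎

## 5. Integral functions on Barsotti–Tate representations

For a profinite set $S$ with continuous Galois action, let $\mathcal O(S)$ be the ring of equivariant locally constant functions $S\to\bar K$. Let $\Gamma$ be a profinite group with continuous Galois action. A *pro-model* of $\Gamma$ is given by a Hopf $R$-subalgebra that spans $\mathcal O(\Gamma)$ and is a filtered union of rings of models of finite quotients.

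Closed stable subgroups inherit pro-models by restriction of functions, and quotients inherit them by intersection. The quotient maps are faithfully flat, being limits of such maps. If a quotient $\Gamma$ of $\Pi$ defined over $K$ extends, the models given by Proposition 2.1(b) generate a pro-model of $\Gamma$.

We use the following consequences of Tate's theorems [Ta]. Subquotients of Barsotti–Tate representations are Barsotti–Tate. A stable lattice $T$ in such a representation $V$ is the Tate module of a unique $p$-divisible group $H$, functorially in $T$. We call $\mathcal T=\varprojlim H[p^m]$ the *canonical* pro-model of $T$. For a stable sublattice $T'\subset T$, the exact sequence
$$0\to\mathcal T'\to\mathcal T\to\ker(H'\to H)\to0$$
shows that $\mathcal T'$ is the closure of $T'$ in $\mathcal T$.

For a compact stable subset $S\subset V$, let $\mathcal O^+(S)$ be the image of $\mathcal O(\mathcal T)$ in $\mathcal O(S)$, where $T\supset S$. It does not depend on $T$. We call its elements *integral functions*.

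The first lemma adapts a stabilization argument of Tate and Raynaud [R2, 2.3.1] to non-commutative groups.

**Lemma 5.1.** *Let $\Gamma$ be a compact $p$-adic Lie group with continuous Galois action and a pro-model $\mathcal G$.*

1. *$\operatorname{Lie}\Gamma$ is Barsotti–Tate, and $\log:\Gamma\to\operatorname{Lie}\Gamma$ pulls integral functions back into $\mathcal O(\mathcal G)$.*
2. *If $\Gamma$ is abelian and torsion-free, then for large $n$ the closure of $p^n\Gamma$ in $\mathcal G$ is canonical.*

*Proof.* Choose a small lattice $U\subset\operatorname{Lie}\Gamma$, stable under $\Gamma$ and $\mathrm{Gal}_K$, with $[U,U]\subset2pU$. The groups $\Gamma_n=\exp(p^nU)$ are open and normal. For $n\ge m$, the map $y\mapsto\exp(p^ny)$ identifies $U/p^m$ with $\Gamma_n/\Gamma_{n+m}$ (see [DDMS]). Let $H_{n,m}$ be the resulting model of $U/p^m$.

The $p$-th power map is a morphism of schemes $\mathcal G\to\mathcal G$, and it sends $\exp(p^ny)$ to $\exp(p^{n+1}y)$. Therefore
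$$\mathcal O(H_{n+1,m})\subset\mathcal O(H_{n,m}).$$
The rings of the Cartier duals form an increasing sequence of orders in an étale algebra, so they stabilize. Let $H_m$ be the stable value of $H_{n,m}$. The chain $\Gamma_n\supset\Gamma_{n+m}\supset\Gamma_{n+m+m'}$ gives exact sequences
$$0\to H_{m'}\to H_{m+m'}\to H_m\to0 .$$
So $(H_m)$ is a $p$-divisible group with Tate module $U$.

Let $d=[\Gamma:\Gamma_0]$. For large $n$, the map $\gamma\mapsto\gamma^{dp^n}$ sends $\mathcal G$ to the closure of $\Gamma_n$, which maps to $H_m$. On generic fibres the composite is $\gamma\mapsto d\log\gamma \bmod p^m$. Hence $\log$ extends to a morphism from $\mathcal G$ to the canonical pro-model of $d^{-1}U$. This proves (1).

In (2) take $U=\Gamma$, so that $H_{n,m}$ is defined for all $n$ and $m$. It is an iterated extension of the $H_{n+i,1}$. So all the $H_{n,m}$ have stabilized as soon as $H_{n,1}$ has. ∎

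**Lemma 5.2.** *Let $V\to\bar V$ be a surjection of Barsotti–Tate representations. Every stable lattice $T_0\subset V$ lies in a stable lattice $T$, with image $\bar T$, such that $\mathcal T\to\bar{\mathcal T}$ is faithfully flat.*

*Proof.* Let $\bar T$ and $Z_0$ be the image and kernel of $T_0\to\bar V$. Give $\bar T$ the quotient pro-model. By Lemma 5.1(2), the closure of $p^n\bar T$ in it is canonical for large $n$. The preimage of this closure in $\mathcal T_0$ is faithfully flat over it. So the preimage is $R$-flat, and is the canonical pro-model of $p^nT_0+Z_0$. Take $T=T_0+p^{-n}Z_0$. ∎

We next prove a bilinear form of Tate's full faithfulness theorem. Multilinear morphisms of $p$-divisible groups are studied in [He].

**Proposition 5.3.** *Let $T_1,T_2,T_3$ be stable lattices in Barsotti–Tate representations. Every equivariant bilinear map $b:T_1\times T_2\to T_3$ extends to a morphism $\mathcal T_1\times\mathcal T_2\to\mathcal T_3$.*

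We use a theorem of Scholze and Weinstein [SW, Theorem A]: over an f-semiperfect ring, the Dieudonné functor from $p$-divisible groups up to isogeny to $B^+_{\rm cris}$-modules with Frobenius is fully faithful. A ring of characteristic $p$ is *f-semiperfect* if Frobenius is surjective and the inverse limit along Frobenius has a finitely generated ideal of definition. Quotients of perfect rings by finitely generated ideals are examples.

*Proof.* Write $T_i=T_pH_i$. Let $D_i$ be the covariant isocrystal of $H_{i,k}$, normalized so that $\mathbb Q_p/\mathbb Z_p$ gives the unit object. Put $\mathrm{Fil}^0D_{i,K}=\ker(D_{i,K}\to\operatorname{Lie}H_{i}\otimes K)$.

Let $\mathbf C$ be the completion of $\bar K$. Applying the Dieudonné functor to $T_i=\operatorname{Hom}_{\mathcal O_{\mathbf C}}(\mathbb Q_p/\mathbb Z_p,H_i)$ gives an injective period map $T_i\to D_i\otimes B^+_{\rm cris}$. It identifies $D_i$ with $D_{\rm cris}(T_i[1/p])$ [Fa, Theorem 7]. So $b$ induces a map $b_D:D_1\otimes D_2\to D_3$ compatible with Frobenius, filtrations and period maps.

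*Step 1: the base ring.* Let $\bar R$ be the integral closure of $R$ in $\bar K$. Put $S_0=\mathcal O(\mathcal T_1)\otimes_R\bar R$, and let $S$ be its $p$-adic completion. We claim that $S/p$ is f-semiperfect.

Write $H_{1,k}=H^0\times(\mathbb Q_p/\mathbb Z_p)^r$. The universal cover of $H^0$ is $\operatorname{Spf}k[[y_1^{1/p^\infty},\dots,y_d^{1/p^\infty}]]$ [SW, §3.1]. The Tate module scheme of $H^0$ is the kernel of its projection to $H^0$, so it is cut out by $d$ equations. The ring of locally constant functions $\mathbb Z_p^r\to k$ is perfect, and $\bar R/\pi=\mathcal O_{\mathbf C}^\flat/\pi^\flat$. Hence $S/\pi$ is the quotient of a perfect $\mathcal O^\flat_{\mathbf C}$-algebra by a finitely generated ideal.

This surjection lifts to $S/p$, sending $\pi^\flat$ to $\pi$. The lift is surjective because $\pi$ is nilpotent in $S/p$. Finally, $S/p$ and $S/\pi$ have the same inverse limit along Frobenius as topological rings. This proves the claim.

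*Step 2: a homomorphism over $S$.* The universal point of $\mathcal T_1$ is a homomorphism $\mathbb Q_p/\mathbb Z_p\to H_1$ over $S$. It gives a Frobenius-invariant element $m\in D_1\otimes B^+_{\rm cris}(S/p)$ whose image in $D_{1,K}\otimes_KS[1/p]$ lies in $\mathrm{Fil}^0$. Therefore
$$b_D(m,-):D_2\otimes B^+_{\rm cris}(S/p)\to D_3\otimes B^+_{\rm cris}(S/p)$$
commutes with Frobenius and respects the Hodge filtrations over $S[1/p]$.

By [SW] it comes from a quasi-homomorphism over $S/p$. After multiplication by some $p^a$, this lifts to a homomorphism over $S/p^2$. The Hodge filtrations are direct summands and $S$ has no $p$-torsion, so they are respected integrally. By Grothendieck–Messing theory we obtain a homomorphism $\psi:H_{2,S}\to H_{3,S}$.

Each $t\in T_1$ gives a point $S\to\mathcal O_{\mathbf C}$, at which $m$ specializes to the period of $t$. At that point $\psi$ therefore acts on Tate modules by $p^ab(t,-)$.

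*Step 3: removing the completion.* Let $f\in\mathcal O(H_3[p^n])$, and put $S_1=S_0\otimes_R\mathcal O(H_2[p^n])$. Then $\psi^*f$ lies in the completion $\widehat S_1$. It is a $\bar K$-linear combination of idempotents of $\widehat S_1[1/p]$, because $f$ is such a combination over $\bar K$.

The ring $S_1$ is a union of finite $R$-algebras, so it is henselian along $p$. Hence $S_1[1/p]$ and $\widehat S_1[1/p]$ have the same idempotents [GR, 5.4.53]. It follows that $\psi^*f\in S_1[1/p]\cap\widehat S_1=S_1$.

By Step 2, $\psi^*f$ is the function $f\circ p^ab$. This function is Galois-equivariant, so by (FF) it lies in $\mathcal O(\mathcal T_1)\otimes\mathcal O(\mathcal T_2)$. Thus $p^ab$ extends. It lands in the closure of $p^aT_3$, and multiplication by $p^a$ identifies $\mathcal T_3$ with that closure. So $b$ extends. ∎

**Corollary 5.4.** *Let $\mathfrak n$ be a nilpotent Lie algebra in Barsotti–Tate representations, viewed as a group by the Baker–Campbell–Hausdorff formula. For every compact open stable subgroup $N\subset\mathfrak n$, the ring $\mathcal O^+(N)$ is a flat Hopf $R$-algebra with generic fibre $\mathcal O(N)$.*

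*Proof.* The group law is a composite of equivariant linear and bilinear maps. By Tate's theorem and Proposition 5.3, it pulls integral functions back to $\mathcal O^+(N\times N)=\mathcal O^+(N)\otimes\mathcal O^+(N)$. The inverse is linear. ∎

A related construction over $\bar{\mathbb F}_p$ appears in [DH].

## 6. Proof of Theorem C

If $\Gamma$ extends, it has a pro-model, so Lemma 5.1 gives the first assertion. The converse for torsion-free nilpotent groups is the case $N=\Gamma$ of the following result.

**Proposition 6.1.** *Let $\Gamma$ be a quotient of $\Pi$ defined over $K$. Let $N\supset I_\Gamma$ be a closed, normal, Galois-stable subgroup. If $N$ is a torsion-free nilpotent $p$-adic Lie group with Barsotti–Tate Lie algebra $\mathfrak n$, then $\Gamma$ extends.*

*Proof.* Call a function $N\to\bar K$ *admissible* if it is pulled back from an element of $A_{G_1}$, for some finite quotient $G_1$ of $\Gamma$ and over some finite extension of $K$. Admissible functions form an $\bar R$-algebra.

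*Step 1: reduction to irreducible representations.* Fix a finite quotient $G$ of $\Gamma$, and let $N_G$ be the image of $N$. We claim that an admissible function factoring through $N_G$ lies in the ring $A'_{N_G}$ of Lemma 2.2, once $K$ is large enough.

We may assume that $G_1$ maps onto $G$. Let $\mathfrak o'\subset B$ and $\mathfrak o_1'\subset B_1$ be the rings of $N$-invariants for $G$ and $G_1$. The ring $B\otimes_{\mathfrak o'}\mathfrak o'_1$ is étale over $B$, so it is a Dedekind subring of $B_1$. Hence $B\otimes_{\mathfrak o'}B\to B_1\otimes_{\mathfrak o'_1}B_1$ is faithfully flat, and the claim follows from (FF).

By Lemmas 2.2 and 2.3 and criterion (d), it now suffices to prove the following.

$(*)$ *Every absolutely irreducible representation $V$ of a finite quotient of $N$ has, over a finite extension of $K$, an $N$-stable lattice $\Lambda$ such that $\operatorname{End}\Lambda$ has admissible coefficients.*

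*Step 2: induction.* We induct on $\dim N$, the case $N=1$ being clear. Identify $N$ with a compact open subgroup of $\mathfrak n$ by the logarithm. Let $\mathfrak z$ be the centre of $\mathfrak n$, and put $Z=N\cap\mathfrak z$.

By induction, $\Gamma/Z$ extends. Restricting the resulting pro-model gives a pro-model of $N/Z$ whose functions are all admissible. By Lemma 5.1(1), every element of $\mathcal O^+(N/Z)$ is admissible.

*Step 3: construction of the lattice.* Apply Lemma 5.2 to $\mathfrak n\to\mathfrak n/\mathfrak z$ to obtain a lattice $T\supset N$. Put $Z'=T\cap\mathfrak z$ and $N'=NZ'$. Then $N'$ is the full preimage of $N/Z$ in $T$. Schematic closure commutes with flat base change, so $\mathcal O^+(N/Z)\to\mathcal O^+(N')$ is faithfully flat.

The subgroup $Z$ acts on $V$ by a character of finite order. Extending this character to $Z'$ makes $V$ a representation of $N'$, defined over some finite extension $K'$. By Corollary 5.4, $V$ is a comodule over the flat Hopf algebra $\mathcal O^+(N')\otimes R'$. Such a comodule is a union of finitely generated subcomodules. So $V$ contains a lattice $\Lambda$ with coefficients in $\mathcal O^+(N')\otimes R'$. This lattice is $N$-stable.

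Since $Z'$ acts by scalars, the coefficients of $\operatorname{End}\Lambda$ factor through $N'/Z'=N/Z$. By (FF) they lie in $\mathcal O^+(N/Z)\otimes R'$, so they are admissible by Step 2. This proves $(*)$. ∎

The remaining case of Theorem C uses the rigidity theorem of Liu and Zhu. It states that a $p$-adic local system on $X_K$ that is de Rham at one closed point is de Rham at all closed points, with the same Hodge–Tate weights. See [LZ, Theorem 1.3], and [DLLZ, §3.2] and [GY, §1.1] for arbitrary perfect residue fields.

**Lemma 6.2.** *Let $Q$ be a torsion-free $p$-adic Lie quotient of $\Pi$, defined over $K$, with trivial Galois action. Then $I_Q=1$.*

*Proof.* The map $\Pi\to Q$ extends to $\pi_1(X_K)=\Pi\rtimes\mathrm{Gal}_K$, trivially on $\mathrm{Gal}_K$. A faithful linear representation of $Q$ gives a local system that is trivial at $x$. By rigidity, it is Hodge–Tate with all weights $0$ at every closed point. By Sen's theorem [Se], inertia then acts through a finite group. Since $k$ is algebraically closed and $Q$ is torsion-free, the Galois action at every closed point is trivial.

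So for each finite quotient of $Q$, with torsor $Y$, the map $Y(K')\to X(K')$ is onto for all finite $K'/K$. We show that the normalization $\mathcal Y$ of $X$ in $Y$ is étale over $X$; compare the pointwise criteria of [GY].

Choose $z\in X(k)$ above which $\mathcal Y$ is regular. A section of $X$ through $z$ lifts to $\mathcal Y$. So $\mathcal Y$ is smooth over $R$ at one point above $z$, and by transitivity at all of them. Every tangent vector of $X_k$ at $z$ is the reduction modulo $\pi$ of a point of $X(R[\sqrt\pi])$, so it lifts to $\mathcal Y_k$. By transitivity, the tangent map is onto at each point above $z$. Thus $\mathcal Y\to X$ is étale over $z$, hence over $\xi$, hence everywhere by purity. ∎

Now let $\Gamma$ be closed in $1+2pM_n(\mathbb Z_p)$, with Barsotti–Tate Lie algebra $\mathfrak g$. Let $\mathfrak n$ be the nilradical of $\mathfrak g$. The Hodge–Tate decomposition $\mathfrak g_{\mathbf C}=\mathfrak g_0\oplus\mathfrak g_1$ is a grading of Lie algebras. So $\mathfrak g_1$ is an abelian ideal and lies in $\mathfrak n_{\mathbf C}$. Therefore $\mathfrak g/\mathfrak n$ comes from an étale $p$-divisible group, and the Galois action on it is trivial.

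Put $N=\{\gamma\in\Gamma:\log\gamma\in\mathfrak n\}$. The Baker–Campbell–Hausdorff series converges on $2pM_n(\mathbb Z_p)$. It follows that $N$ is a closed, normal, Galois-stable, torsion-free nilpotent subgroup with Lie algebra $\mathfrak n$. It also follows that $\log$ induces an equivariant injection $\Gamma/N\to\mathfrak g/\mathfrak n$ compatible with powers.

So $\Gamma/N$ is torsion-free with trivial Galois action. Lemma 6.2 gives $I_\Gamma\subset N$, and Proposition 6.1 completes the proof of Theorem C. ∎

## 7. Consequences for curves

**Proof of Corollary E.** Suppose $\operatorname{char}K=0$. Let $V$ be the rational Tate module of the Jacobian, and let $\Gamma$ be the largest pro-$p$ quotient of $\Pi$ of class $2$. The derived algebra of $\operatorname{Lie}\Gamma$ is $\Lambda^2V/\mathbb Q_p(1)$. In genus $g$ it has the weight $2$ with multiplicity $\binom g2>0$. By Theorem C, some finite quotient of $\Gamma$ does not extend. That quotient is non-abelian by Corollary 2.4.

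Suppose $\operatorname{char}K=p$. If $I=1$, all covers extend. Otherwise choose $G$ with $I_G\neq1$, and an odd prime $\ell\ne p$. The largest abelian étale cover of $Y$ of exponent $\ell$ has a group $\tilde G$ over $X$, which is an extension of $G$ by $H_1(Y,\mathbb F_\ell)$.

The group $G$ acts faithfully on $H_1(Y,\mathbb F_\ell)$, by Serre's lemma. A normal $p$-subgroup of $\tilde G$ centralizes this normal $\ell$-subgroup, so its image in $G$ is trivial. Hence $I_{\tilde G}$ is not a $p$-group, and $\tilde G$ does not extend. ∎

Every $G$ becomes constant over a large field, and then has a model. So Corollary E also shows that the restriction on $e$ in Theorem B cannot be dropped.

We end with three illustrations in characteristic $0$, for arbitrary $e$.

**Ordinary reduction.** Étale $p$-group covers of an ordinary curve are ordinary, by the Deuring–Shafarevich formula. Let $P$ be the pro-$p$ completion of $\Pi$. By Theorem D(2), its largest extendable quotient is exactly $P/\overline{[I_P,I_P]}$.

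**Reduction of $p$-rank zero.** Here $I_G=G$ for every $p$-group quotient $G$. By Theorem D(1), the largest extendable pro-$p$ quotient of $\Pi$ is nilpotent. By Theorem C, its Lie algebra is the largest Barsotti–Tate quotient of the Lie algebra of the $\mathbb Q_p$-unipotent fundamental group. This determines the quotient up to a finite normal subgroup.

**Non-abelian inertia can extend.** Let $p\equiv5\pmod 6$, let $X$ be the curve $y^2=t^6+1$, and let $x$ be a Weierstrass point. The Jacobian is isogenous to a product of two elliptic curves with supersingular reduction. So $\Lambda^2V/\mathbb Q_p(1)$ has a quotient $\mathbb Q_p(1)$, which defines a torsion-free quotient $\Gamma$ of class $2$. The hyperelliptic involution splits its Lie algebra, as a Galois module, into $V\oplus\mathbb Q_p(1)$. By Theorem C, $\Gamma$ extends, although $I_\Gamma=\Gamma$ is non-abelian. So the Frobenius hypothesis in Theorem D(2) is needed.
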